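\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zic}{\mathcal{Z}^{\mathrm{ic}}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Bu}{\mathsf{B}_\alpha}
\newcommand{\Hu}{\mathsf{H}_\mu}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ex}{\mathbf{E}}
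\DeclareMathOperator{\Pro}{\mathbf{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The sharp condition for the KPZ equation limit]{The sharp condition for the KPZ equation limit of higher-spin and $q$-Hahn exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the higher spin exclusion process and the $q$-Hahn TASEP converge to the KPZ equation along every sequence of parameters for which one explicit quantity tends to zero. This condition is also necessary for the convergence of their Hopf--Cole transform. The parameters and the density are otherwise arbitrary. The initial data need only converge as measures, with an exponential growth bound that cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the weak scalings under which the Higher Spin Exclusion Process (HSEP) of \cite{CP} and the $q$-Hahn TASEP of \cite{Pov,Cor} converge to the Kardar--Parisi--Zhang (KPZ) equation. Both systems depend on $q\in(0,1)$ and a spin parameter $\nu\in[0,1)$. The first has two more parameters $\alpha,J$, and the second has one more, $\mu$. A last parameter $\rho\in(0,1)$, the mean value of $q^{\text{gap}}$, fixes the density at which they are observed. We prove that their microscopic Hopf--Cole transform converges precisely when
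\begin{equation}\label{eq:kappa}
\kappa:=\frac{(1-q)(1-\nu\rho)}{\rho(1-\nu)}\longrightarrow 0 .
\end{equation}
Nothing is required of $\alpha$, $J$ or $\mu$, which may even change at every time step.

By the solution of the KPZ equation $\partial_\tau\mathcal H=\frac12\partial_x^2\mathcal H+\frac12(\partial_x\mathcal H)^2+\eta$, with $\eta$ a space-time white noise, we mean $\mathcal H=\log\cZ$, where $\cZ$ solves the Stochastic Heat Equation (SHE)
\begin{equation}\label{eq:SHE}
\partial_\tau\cZ=\tfrac12\partial_x^2\cZ+\cZ\eta .
\end{equation}
The first derivation from a particle system is due to Bertini and Giacomin \cite{BG}, for the weakly asymmetric simple exclusion process. Step initial data were added in \cite{ACQ}.

The closest earlier result is that of Corwin and Tsai \cite{CT}. They proved convergence of the HSEP as $q\to1$ with $\nu,\alpha,J,\rho$ fixed, from step initial data and from data satisfying H\"older bounds in every moment. They suggested that other scalings should lead to the same limit, and they left open the $q$-Hahn TASEP and the continuous time $q$-TASEP. Later work treated models of finite spin: ASEP$(q,j)$ \cite{CST}, the stochastic six vertex model \cite{CGST}, and its higher spin version with $\nu=q^{-I}$ and fixed integers $I,J$ \cite{Lin}. These lie outside the parameter range considered here. For $q$-TASEP, a scaling was identified at the level of moments in \cite[Section 5.4.4]{BC}, unpublished work of Quastel is mentioned in \cite{CT}, and the stationary process at fixed density was shown to converge to the stochastic Burgers equation in \cite{Hay}. The $q$-Hahn TASEP degenerates to a random walk in a Beta environment \cite{BaC}. For such walks the KPZ limit is known under weak disorder \cite{CG} and in the moderate deviation regime \cite{DDP2,Par}. We know of no earlier proof for the $q$-Hahn TASEP itself with $\nu>0$.

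Write $q=e^{-\e}$. Besides the scaling of \cite{CT}, condition \eqref{eq:kappa} covers:
\begin{enumerate}
\item the $q$-Hahn TASEP with $\mu,\nu,\rho$ fixed, on the space scale $\e^{-1}$ and time scale $\e^{-2}$;
\item gaps of order one, that is $\rho=q^{g}$, with $\nu$ fixed or $\nu=q^s$, for fixed $g,s>0$;
\item very dilute systems, with $\nu$ fixed and $\e\ll\rho\ll1$;
\item strongly clustering systems, with $\rho\to1$ and $\e(1-\rho)\ll1-\nu\ll\e$.
\end{enumerate}

The argument of \cite{CT} does not extend to this range. It computes the quadratic variation by treating the transform as constant on neighboring sites. For the $q$-Hahn TASEP, this gives the true value multiplied by $(1-\nu)/(1-q\nu)$. In regime (4) that factor vanishes, so essentially all of the noise comes from gradient terms, and these cannot be treated as errors even in the moment bounds.

We use instead an exact identity of Tanaka type (Proposition~\ref{prop:tanaka}). Up to controlled terms, it expresses the quadratic variation as the increment of a small quadratic form. It holds for every configuration, with bounds that are uniform in all parameters. This one identity yields the moment estimates, the limiting quadratic variation, and the converse. The operator behind it is a two-particle version of the propagation operator of the Bethe ansatz; see Gutkin \cite{Gut} and, for the present eigenfunctions, Takeyama \cite{Tak}. Two-particle duality was used to identify the noise in \cite{CGST,Lin}, and Tanaka's formula for two-point motions was used for that purpose in \cite{DDP1,DDP2}. We take the Hopf--Cole transform from \cite{CT} and the martingale problem from \cite{BG}.

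\subsubsection*{Outline}
Section~\ref{sec:main} contains the definitions and results, the main ones being Theorems~\ref{thm:main} and~\ref{thm:sharp}. Section~\ref{sec:tanaka} proves the Tanaka formula and a resulting estimate on a single scale. Section~\ref{sec:mom} combines scales to obtain tightness, and Section~\ref{sec:mg} identifies the limit. Section~\ref{sec:sharp} shows that the hypotheses are sharp.

\section{Definition of the Model and Results}\label{sec:main}

A configuration is a sequence of integers $\cdots>y_{n-1}>y_n>\cdots$. We also allow $y_n=\infty$ for all $n$ below some index. Set $g_n:=y_{n-1}-y_n-1$ and $Q_n:=q^{y_n+n}$, with $q^\infty:=0$, so that $Q_{n-1}=q^{g_n}Q_n\le Q_n$.

\begin{definition}
Fix $q\in(0,1)$ and $\nu\in[0,1)$. We consider two kinds of updates $y_n\mapsto y_n+K_n$ of the finite particles.

In the update $\Bu$, $\alpha>0$, the sequence $(K_n)_n$ is the $\{0,1\}$-valued Markov chain with
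\begin{equation}\label{eq:B}
\Pro(K_n=1\mid K_{n-1})=\frac{\alpha(1-q^{g_n})+(\nu+\alpha)q^{g_n}K_{n-1}}{1+\alpha}.
\end{equation}
See \cite[Lemma 2.3]{CT} for its construction on bi-infinite configurations.

In the update $\Hu$, $\nu<\mu<1$, the $K_n$ are independent, with $\Pro(K_n=j)=\varphi(j|g_n)$, where
\[
\varphi(j|g):=\mu^j\,\frac{(\nu/\mu;q)_j(\mu;q)_{g-j}}{(\nu;q)_g}\,\frac{(q;q)_g}{(q;q)_j(q;q)_{g-j}},\qquad (z;q)_j:=\prod_{0\le i<j}(1-zq^i),
\]
for integers $0\le j\le g$, with $g=\infty$ allowed.

The process $\vec y(t)$, $t=0,1,\ldots$, is obtained by applying an arbitrary deterministic sequence of such updates, all with the same $q$ and $\nu$. Its filtration is $\sF(t)$.
\end{definition}

Repeating $\Hu$ gives the $q$-Hahn TASEP. One step of the HSEP consists of the $J$ updates $\mathsf B_\alpha,\mathsf B_{q\alpha},\ldots,\mathsf B_{q^{J-1}\alpha}$. To each update we attach the probability generating function
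\begin{equation}\label{eq:Lambda}
\Lambda(z):=\frac{1+q\alpha-(\nu+q\alpha)z}{1+\alpha-(\nu+\alpha)z}\ \text{ for }\Bu,
\qquad
\Lambda(z):=\frac{1-\mu+(\mu-\nu)z}{1-\nu}\ \text{ for }\Hu .
\end{equation}
Let $\Lambda_t$ correspond to the update from time $t$ to $t+1$. Fix $\rho\in(0,1)$, and let $A_t$ be independent variables with $\Ex z^{A_t}=\Lambda_t(\rho z)/\Lambda_t(\rho)$. With $\kappa$ as in \eqref{eq:kappa}, define the space unit, the drift and the clock by
\begin{equation}\label{eq:units}
\delta:=(1-\rho)\kappa,\qquad m_t:=\sum_{s<t}\Ex A_s,\qquad \tau_t:=\delta^2\sum_{s<t}\Var A_s .
\end{equation}
We assume that $\tau_t\to\infty$ as $t\to\infty$, which is automatic for periodic sequences of updates. Given a normalizing constant $c>0$, the Hopf--Cole transform is
\begin{equation}\label{eq:Z}
Z(t,n):=c\,\rho^n Q_n(t)\prod_{s<t}\Lambda_s(\rho)^{-1}.
\end{equation}
We place site $n$ at the point $\delta(n-m_t)$ of $\Xi(t):=\delta(\Z-m_t)$, and define a measure $\sZ_t$ and a random walk semigroup $\cP_{s,t}$ by
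\begin{gather*}
\ip{\sZ_t}{\psi}:=\delta\sum_nZ(t,n)\psi(\delta(n-m_t)),\\
\cP_{s,t}\psi(x):=\Ex\psi(x+X_{s,t}),\qquad X_{s,t}:=\delta\sum_{s\le i<t}(A_i-\Ex A_i).
\end{gather*}

The key estimate says that, from any configuration, $\sZ_t$ follows the linear evolution on a scale $R$ up to a relative error $R^{1/2}$.

\begin{proposition}\label{prop:local}
For each even $k\ge2$ there are $R_*\in(0,1)$ and $C<\infty$, depending only on $k$, with the following property. Let $20\kappa\le R\le R_*$ and $0\le\tau_t-\tau_s\le R^2$. Let $\omega>0$ be such that $\log\omega$ is $R^{-1}$-Lipschitz, and let $|\psi|\le\omega$. Then, whenever the right side is finite,
\[
\Ex\Big(\big|\ip{\sZ_t}{\psi}-\ip{\sZ_s}{\cP_{s,t}\psi}\big|^k\Bigm|\sF(s)\Big)^{1/k}\le CR^{1/2}\ip{\sZ_s}{\omega}.
\]
\end{proposition}

Now let $q,\nu,\rho,c$, the updates and the initial condition all depend on an index $\e\to0$, which we mostly suppress. Set $Z_\e(\tau_t,\delta(n-m_t)):=Z(t,n)$, and interpolate linearly, in space first. Spaces of continuous functions carry the locally uniform topology, and $\Rightarrow$ denotes convergence in law.

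Let $\cG(\tau,x;z)$ be the solution of \eqref{eq:SHE} started from a unit mass at $z$, and let $\mathsf p_\tau$ be the standard heat kernel. We use the following facts \cite{AKQ,AJRS}. The field $\cG$ is continuous and strictly positive for $\tau>0$, and $\|\cG(\tau,x;z)\|_k\le C(k,T)\mathsf p_\tau(x-z)$ for $\tau\le T$, where $\|\cdot\|_k$ is the $L^k(\Pro)$ norm. For a measure $\Zic$ of at most exponential growth, independent of $\eta$, the solution started from $\Zic$ is
\begin{equation}\label{eq:sol}
\cZ(\tau,x)=\int\cG(\tau,x;z)\,\Zic(dz).
\end{equation}

\begin{definition}
The initial conditions are \emph{admissible, with limit $\Zic$}, if $\sZ_0\Rightarrow\Zic$ in the vague topology and, for some $u\ge1$, the random variables $\ip{\sZ_0}{e^{-u|\cdot|}}$ are tight.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\kappa\to0$ and that the initial conditions are admissible with limit $\Zic$. Let $\cZ$ be given by \eqref{eq:sol}.
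\begin{enumerate}
\item[(a)] We have $Z_\e\Rightarrow\cZ$ in $C((0,\infty)\times\R)$.
\item[(b)] If also $Z_\e(0,\cdot)$ converges in law in $C(\R)$, then $Z_\e\Rightarrow\cZ$ in $C([0,\infty)\times\R)$.
\end{enumerate}
\end{theorem}

The step initial condition is $y_n=-n$ for $n\ge0$ and $y_n=\infty$ for $n<0$. With $c=1/\kappa$ it is admissible, and its limit is the unit mass at $0$. For fixed $\nu,\alpha,J,\rho$, the units \eqref{eq:units} agree to leading order with those of \cite{CT}. Thus (a) contains \cite[Theorem 2.10]{CT}, and (b) contains \cite[Theorem 2.9]{CT} without its H\"older and moment hypotheses.

Both hypotheses of Theorem~\ref{thm:main} are sharp, and a change of units does not help.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] If $Z_\e\Rightarrow\cZ$ in $C((0,\infty)\times\R)$, with $\cZ$ as in \eqref{eq:sol} and $\Pro(\Zic\ne0)>0$, then $\kappa\to0$.
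\item[(b)] Take the step initial condition, any space unit $\tilde\delta>0$, and any clock $0=\tilde\tau_0<\tilde\tau_1<\cdots\to\infty$ whose mesh tends to zero with $\e$. Define $\widetilde Z_\e$ using these in place of $\delta$ and $\tau_t$, with $c=(1-\rho)/\tilde\delta$ so that the initial mass is one. If $\widetilde Z_\e\Rightarrow\cG(\cdot,\cdot;0)$ in $C((0,\infty)\times\R)$, then $\kappa\to0$.
\item[(c)] Let $\Omega\ge0$ satisfy $\Omega(x)/x\to\infty$ as $x\to\infty$. There are HSEPs with $\kappa\to0$, $Z(0,n)\le e^{\Omega(\delta|n|)}$ and $Z_\e(0,\cdot)\to1$ in $C(\R)$, for which $Z_\e(1,0)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sharp} concerns the transform \eqref{eq:Z}, for arbitrary $\rho$, in its moving frame. We make no claim about other centerings or vertical scalings of the particle positions.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
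Pass to a subsequence along which the initial data and $\ip{\sZ_0}{e^{-u|\cdot|}}$ converge jointly. By Skorokhod's representation and conditioning, we may assume that the initial conditions are deterministic, with
\begin{equation}\label{eq:det}
\sZ_0\to\Zic\ \text{vaguely},\qquad \sup_\e\ip{\sZ_0}{e^{-u|\cdot|}}<\infty,
\end{equation}
and that in case (b) the functions $Z_\e(0,\cdot)$ converge in $C(\R)$. The theorem then follows from the next two propositions, proved in Sections~\ref{sec:mom} and~\ref{sec:mg}.
\end{proof}

\begin{proposition}\label{prop:tight}
Under these assumptions $\{Z_\e\}$ is tight in $C((0,\infty)\times\R)$, and in case (b) also in $C([0,\infty)\times\R)$.
\end{proposition}

\begin{proposition}\label{prop:limit}
Under these assumptions every limit point of $\{Z_\e\}$ has the law of \eqref{eq:sol}.
\end{proposition}

\begin{corollary}\label{cor:KPZ}
Theorem~\ref{thm:main} holds for the following systems.
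\begin{enumerate}
\item[(a)] The $q$-Hahn TASEP, for any $\mu_\e\in(\nu_\e,1)$.
\item[(b)] The HSEP, for any $\alpha_\e>0$ and any positive integers $J_\e$.
\item[(c)] The continuous time $q$-TASEP, in which particle $n$ jumps at rate $1-q^{g_n}$. Here $\kappa=(1-q)/\rho$, $m_t=(1-q)\rho t$, $\tau_t=\delta^2m_t$ and $Z(t,n)=ce^{(1-q)(1-\rho)t}\rho^nQ_n(t)$, and the Skorokhod topology is used in time.
\end{enumerate}
In each case, if $\Zic\neq0$ almost surely, then $\log Z_\e$ converges in law to the solution of the KPZ equation on every compact subset of $(0,\infty)\times\R$.
\end{corollary}

\begin{proof}
Part (a) is a special case. For (b), the product of the $J$ functions $\Lambda$ telescopes to \eqref{eq:Lambda} with $q^J$ in place of $q$. By the computation \eqref{eq:sigma} below, one HSEP step therefore advances the clock by at most $\kappa^2$, and sampling every $J$ updates does not affect the limit.

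For (c), note that Theorem~\ref{thm:main} also holds when $Z_\e$ is taken piecewise constant in time. Fix $\e$ and let $\nu=0$. As $\alpha\to0$, the chain after $\lfloor t/\alpha\rfloor$ updates $\Bu$ converges to $q$-TASEP. This is standard for finitely many particles, and the general case follows because each particle attempts a jump with probability at most $\alpha$ per update, so particles making no attempt cut the system into finite pieces. The constants in \eqref{eq:units}--\eqref{eq:Z} converge to those stated. Now choose $\alpha_\e$ so small that the two transforms are within Prokhorov distance $\e$.

The last assertion follows from the positivity of $\cG$.
\end{proof}

\section{A Discrete Tanaka Formula: Proof of Proposition~\ref{prop:local}}\label{sec:tanaka}

In this section we assume only that $q\ge1/2$. Constants $C$ do not depend on any parameter of the model. Put $\ell:=1/(1-\rho)$. Then
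\begin{equation}\label{eq:elem}
\kappa=\delta\ell,\qquad 1-q\le\kappa,\qquad \frac{1-q}{1-\nu}=\frac{\kappa\rho}{1-\nu\rho}\le\kappa\rho\ell .
\end{equation}
We first study one update of a fixed configuration, and mark updated quantities by a prime. Write
\[
\Lambda(z)=\frac{a+bz}{1-\theta z},\qquad \lambda:=\frac1{\Lambda(\rho)},\qquad\vartheta:=\theta\rho ,
\]
so that $\theta=\frac{\nu+\alpha}{1+\alpha}$ for $\Bu$ and $\theta=0$ for $\Hu$. Up to a common factor, which we set to one, $Z_n=\rho^nQ_n$ and $Z_n'=\lambda\rho^nQ'_n\le\lambda Z_n$.

The corresponding step $A$ has $\Pro(A=j)=p(1-\vartheta)\vartheta^{j-1}$ for $j\ge1$, where $1-p=\lambda a$ and $p(1-\vartheta)=\lambda\rho(b+a\theta)$. Since $1-\vartheta\ge1/\ell$,
\begin{equation}\label{eq:sigma}
\Ex A=\frac{p}{1-\vartheta}\le\ell,\qquad \sigma^2:=\Var A=\frac{p(1+\vartheta-p)}{(1-\vartheta)^2}\le\ell^2 .
\end{equation}
For $\Bu$ we have $a\ge q$ and $\lambda\ge 1$, hence $p\le1/2$, $\lambda\le2$ and $p(1-\vartheta)^{-2}\le2\sigma^2$. For $\Hu$ we have $A\le1$, $\lambda\le1/\rho$ and $\sigma^2=\lambda^2ab\rho\le1/4$. We often use
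\begin{equation}\label{eq:geom}
\sum_{j\ge0}(1+j)^i\vartheta^je^{j/(2\ell)}\le C(1-\vartheta)^{-i-1},\qquad i=0,1,2 .
\end{equation}
Let $B$ be an independent copy of $A$. The preceding facts give
\begin{equation}\label{eq:AB}
\Ex\big[(A-B)^2e^{(A+B)/(2\ell)}\big]\le C\sigma^2 ,
\end{equation}
where for $\Bu$ one bounds $(A-B)^2$ by $A^2+B^2$. Write $\Delta\tau_i:=\tau_{i+1}-\tau_i\le\kappa^2$. By Jensen's inequality and then Taylor's formula, \eqref{eq:AB} implies
\begin{equation}\label{eq:mgf}
\Ex\big[X_{i,i+1}^2e^{|X_{i,i+1}|/(2\kappa)}\big]\le C\Delta\tau_i,\qquad
\Ex e^{vX_{s,t}}\le e^{Cv^2(\tau_t-\tau_s)}\quad\text{for }|v|\le\tfrac1{2\kappa}.
\end{equation}
In particular, if $R\ge20\kappa$, $\tau_t-\tau_s\le R^2$ and $\log\omega$ is $R^{-1}$-Lipschitz, then
\begin{equation}\label{eq:Pomega}
C^{-1}\omega\le\cP_{s,t}\omega\le C\omega .
\end{equation}

The next lemma is known, from \cite[Proposition 2.6]{CT} for $\Bu$ and from the duality of \cite{Cor} for $\Hu$. We include a proof because we need its intermediate steps.

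\begin{lemma}\label{lem:cov}
Let $I_n:=\sum_{j\ge0}\theta^jQ_{n-j}$. Then
\begin{equation}\label{eq:cov}
\begin{gathered}
\Ex Q'_n=aI_n+bI_{n-1},\qquad \Cov(Q'_n,Q'_m)=\theta^{|n-m|}V_{n\wedge m},\\
V_n:=\varpi\,(I_n-I_{n-1})(I_n-\nu I_{n-1}),
\end{gathered}
\end{equation}
where $\varpi=\frac{1-q}{1-\nu}(b+a\theta)=\frac{(1-q)^2\alpha}{(1+\alpha)^2}$ for $\Bu$, and $\varpi=\frac{1-q}{1-q\nu}ab$ for $\Hu$.
\end{lemma}

\begin{proof}
For $\Bu$, put $D_n:=Q_nK_n$ and $\sG_n:=\sigma(K_m:m\le n)$. Then $Q'_n=Q_n-(1-q)D_n$, and \eqref{eq:B} reads
\begin{equation}\label{eq:AR}
\Ex(D_n|\sG_{n-1})=\tfrac{\alpha}{1+\alpha}(Q_n-Q_{n-1})+\theta D_{n-1}.
\end{equation}
Hence $\Ex D_n=\frac\alpha{1+\alpha}(I_n-I_{n-1})$ and $\Cov(D_n,D_m)=\theta^{n-m}\Var D_m$ for $n\ge m$. Finally $\Var D_n=\Ex D_n\,(Q_n-\Ex D_n)$, and $Q_n-\Ex D_n=(I_n-\nu I_{n-1})/(1+\alpha)$.

For $\Hu$, put $X:=q^{K_n}$, $z:=q^{g_n}$, $\bar X:=a+bz$, and
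\[
\beta(x):=(\mu-\nu x)(x-z),\qquad \beta_*(x):=(1-x)(x-\mu z).
\]
The definition of $\varphi$ gives $\varphi(j+1|g_n)\beta_*(q^{j+1})q^{-j-1}=\varphi(j|g_n)\beta(q^j)q^{-j}$. Also $\beta_*(1)=\beta(z)=0$ and $\beta(x)-\beta_*(x)=(1-\nu)x(x-\bar X)$. So every polynomial $h$ satisfies
\begin{equation}\label{eq:stein}
(1-\nu)\Ex\big[(X-\bar X)h(X)\big]=\Ex\Big[\beta(X)\,\frac{h(X)-h(qX)}{X}\Big].
\end{equation}
The choice $h=1$ gives $\Ex X=\bar X$. The choice $h(x)=x$ gives
\begin{equation}\label{eq:varX}
\Var X=\tfrac{1-q}{1-\nu}\Ex\beta(X)=\tfrac{1-q}{1-\nu}\big(\beta(\bar X)-\nu\Var X\big).
\end{equation}
Since $\beta(\bar X)=ab(1-z)(1-\nu z)$, this proves \eqref{eq:cov}.
\end{proof}

For functions on $\Z$ or $\Z^2$, let $\ip\cdot\cdot$ be the sum of the product. Put $\nabla f(n):=f(n+1)-f(n)$ and $Pf(n):=\Ex f(n+A)$. Lemma~\ref{lem:cov} says that
\[
\Ex\ip{Z'}f=\ip Z{Pf},\qquad \Gamma(n,m):=\Cov(Z'_n,Z'_m)=\vartheta^{|n-m|}\,\Gamma(n\wedge m,n\wedge m)\ge0 .
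\]
For $L\ge20\ell$, call $w:\Z\to(0,\infty)$ an \emph{$L$-weight} if $|\nabla\log w|\le1/L$. Fix such a weight, with $Y:=\ip Zw<\infty$. Since $Q$ is nondecreasing,
\begin{equation}\label{eq:mono}
Z_{n+j}\ge\rho^jZ_n\quad(j\ge0),\qquad\text{and hence}\qquad \ell\, w(n)Z_n\le2Y .
\end{equation}

We need two martingale inequalities. The first is Garsia's \cite{Gar}. Let $S=\sum_is_i$ be a bounded sum of nonnegative variables adapted to $(\sG_i)$, and suppose that $\Ex(\sum_{i\ge j}s_i|\sG_j)\le\Ex(\Theta|\sG_j)$ for all $j$. Then
\begin{equation}\label{eq:garsia}
\Ex S^m\le m\Ex[S^{m-1}\Theta],\qquad m=1,2,\ldots.
\end{equation}
The second is the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur}. For martingale differences $\zeta_i$ and $k\ge2$,
\begin{equation}\label{eq:BR}
\Ex\Big|\sum_i\zeta_i\Big|^k\le C\Ex\Big(\sum_i\Ex(\zeta_i^2|\sG_{i-1})\Big)^{k/2}+C\sum_i\Ex|\zeta_i|^k .
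\end{equation}

\begin{lemma}\label{lem:jump}
Let $|f|\le w$, $\Delta:=\ip{Z'}f-\ip Z{Pf}$ and $v:=\Var\ip{Z'}w$. Then $\Ex\Delta^2\le v$, and for even $k\ge4$,
\[
\Ex\Delta^k\le C(k)\,v\,\big((\kappa+\kappa^2)Y^2\big)^{k/2-1}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\Gamma\ge0$. Put $\xi_n:=Z'_n-\Ex Z'_n$.

Consider $\Bu$. By \eqref{eq:AR}, the variables $\iota_n:=\xi_n-\vartheta\xi_{n-1}$ are $(\sG_n)$-martingale differences. Both $|\iota_n|$ and $|\xi_n|$ are at most $\lambda(1-q)Z_n\le2\kappa Z_n$. Thus $\Delta=\sum_n\zeta_n$ with $\zeta_n:=\iota_n\sum_{j\ge0}\vartheta^jf(n+j)$, and $|\zeta_n|\le C\kappa\ell w(n)Z_n\le C\kappa Y$ by \eqref{eq:geom} and \eqref{eq:mono}. Moreover,
\[
\Ex\Big(\sum_{m>n}\zeta_m^2\Bigm|\sG_n\Big)=\Var(\Delta|\sG_n)\le2\sum_{n<m\le m'}w(m)w(m')\vartheta^{m'-m}(2\kappa Z_m)^2\le C\kappa^2Y^2 .
\]
Iterating \eqref{eq:garsia} with $\Theta=C\kappa^2Y^2$ gives $\Ex(\sum\zeta_n^2)^{k/2}\le Cv(\kappa Y)^{k-2}$. Burkholder's square function inequality completes this case.

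Consider $\Hu$, with the notation of the previous proof. Put $c_0:=\frac{1-q}{1-\nu}$ and $M_j:=\Ex|X-\bar X|^j$. We claim that
\begin{equation}\label{eq:bern}
M_k\le CM_2\big(M_2^{1/2}+c_0\big)^{k-2}.
\end{equation}
This is trivial if $c_0\ge1$ or $M_2=0$. Otherwise \eqref{eq:varX} gives $c_0\Ex\beta(X)=M_2$ and $c_0\beta(\bar X)\le2M_2$. On $[z,1]$ we have $\beta\ge0$ and $|\beta'|\le1$, so $c_0\beta(X)\le2M_2+c_0|X-\bar X|$. Apply \eqref{eq:stein} with $h(x)=(x-\bar X)^{k-1}$ and use $1-q\le c_0$:
\[
M_k\le Cc_0\Ex\big[\beta(X)\big(|X-\bar X|^{k-2}+c_0^{k-2}\big)\big]\le C\big(M_2M_{k-2}+c_0M_{k-1}+c_0^{k-2}M_2\big).
\]
Let $s:=(M_k/M_2)^{1/(k-2)}$. H\"older's inequality gives $M_j\le M_2s^{j-2}$ for $2\le j\le k$. Hence $s^{k-2}\le C(M_2s^{k-4}+c_0s^{k-3}+c_0^{k-2})$, which implies \eqref{eq:bern}.

Now $\xi_n=\lambda Z_n(X-\bar X)$. By \eqref{eq:elem}, $\lambda c_0\le\kappa\ell$ and $\Gamma(n,n)\le\sigma^2\rho^{-1}c_0Z_n^2\le\kappa\ell Z_n^2$. With \eqref{eq:mono} and \eqref{eq:bern} we obtain $v\le2\kappa Y^2$ and
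\[
\Ex(w(n)\xi_n)^k\le Cw(n)^2\Gamma(n,n)\big((\kappa^{1/2}+\kappa)Y\big)^{k-2}.
\]
The $\xi_n$ are independent, so \eqref{eq:BR} concludes the proof.
\end{proof}

We turn to the algebraic identity. For $(n_1,n_2)\in\Z^2$ write $r:=n_1-n_2$, and let $\one_0$ be multiplication by $\one_{\{r=0\}}$. Let $S_i$ be the shift $n_i\mapsto n_i+1$ acting on functions, and set
\begin{gather*}
\Sigma:=S_1+S_2,\qquad\Pi:=S_1S_2,\qquad \mathsf P:=\Lambda(S_1)\Lambda(S_2),\\
\mathsf D:=(1-S_1)(1-\nu S_2)+(1-S_2)(1-\nu S_1)=2-(1+\nu)\Sigma+2\nu\Pi,\\
\mathsf c:=\frac{1-q}{(1+q)(1-\nu)},\qquad \mathsf d:=(1+\nu)\mathsf c .
\end{gather*}
Consider symmetric functions $F$ that grow at most polynomially on each quadrant $[n_0,\infty)^2$. With the convention $\sum_{j=m}^{n-1}=-\sum_{j=n}^{m-1}$, define
\[
\mathsf GF(n_1,n_2):=\frac{\mathsf c}2\sum_{j=n_2}^{n_1-1}\mathsf DF(j,n_1+n_2-1-j),\qquad
\mathsf TF:=F-\sgn(r)\,\mathsf GF+\mathsf d\one_0F .
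\]
Then $\mathsf GF$ is the unique antisymmetric solution $G$ of $(S_1-S_2)G=\mathsf c\mathsf DF$. By uniqueness, $\mathsf G$ commutes with $\Sigma$, $\Pi$ and $\mathsf P$.

\begin{lemma}\label{lem:inter}
Let $Q$ be any finitely supported real sequence, and let $\Gamma_Q(n_1,n_2):=\theta^{|r|}V_{n_1\wedge n_2}$ with $V$ as in \eqref{eq:cov}. Then
\[
\ip{\Gamma_Q}{\mathsf TF}=\ip{Q\otimes Q}{(\mathsf{TP}-\mathsf{PT})F}.
\]
\end{lemma}

\begin{proof}
The operator $\mathsf T$ commutes with $\Pi$. Since $G=\mathsf GF$ vanishes on the diagonal,
$\Sigma(\sgn(r)G)-\sgn(r)\Sigma G=\one_0(S_1-S_2)G=\mathsf c\one_0\mathsf DF$. Therefore
\[
[\mathsf T,\Sigma]=\one_0(\mathsf{cD}+\mathsf d\Sigma)-\mathsf d\Sigma\one_0=\mathsf{cD}\one_0 .
\]
Write $\mathsf P=\mathsf{NR}$, where $\mathsf N:=a^2+ab\Sigma+b^2\Pi$ and $\mathsf R:=(1-\theta\Sigma+\theta^2\Pi)^{-1}=\sum_{i,j\ge0}\theta^{i+j}S_1^iS_2^j$. Then $[\mathsf T,\mathsf R]=\theta\mathsf{cRD}\one_0\mathsf R$. Since $ab\mathsf R^{-1}+\theta\mathsf N=(b+a\theta)(a+\theta b\Pi)$, it follows that
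\[
[\mathsf T,\mathsf P]=\mathsf c(b+a\theta)\,\mathsf{RD}\,(a+\theta b\Pi)\one_0\mathsf R .
\]
Put $h_n:=\mathsf RF(n,n)$. The adjoint of $\mathsf R$ sends $Q\otimes Q$ to $I\otimes I$. So the right side of the claimed identity is
\begin{equation}\label{eq:rhs}
2\mathsf c(b+a\theta)\sum_n(I_n-I_{n-1})(I_n-\nu I_{n-1})(ah_n+\theta bh_{n+1}).
\end{equation}

For the left side, note that $\Gamma_Q(n_1,n_2)=\sum_{n\le n_1\wedge n_2}\theta^{n_1+n_2-2n}(V_n-\theta^2V_{n-1})$. Hence $\ip{\Gamma_Q}{\mathsf TF}=\sum_nV_n\,[(1-\theta^2\Pi)\mathsf{RT}F](n,n)$. We have $\mathsf{RT}=\mathsf{TR}-\theta\mathsf{cRD}\one_0\mathsf R$ and $\mathsf{TR}F(n,n)=(1+\mathsf d)h_n$. The series for $\mathsf R$ gives
\[
(1-\theta^2\Pi)\one_0\mathsf{RD}\one_0=2\big(1+\nu\Pi-(1+\nu)\theta\Pi\big)\one_0 .
\]
So the left side is
\begin{equation}\label{eq:lhs}
\sum_nV_n\Big\{(1+\mathsf d-2\theta\mathsf c)h_n-\theta\big(\theta(1-\mathsf d)+2\nu\mathsf c\big)h_{n+1}\Big\}.
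\end{equation}
Here $1+\mathsf d=2\mathsf c\frac{1-q\nu}{1-q}$ and $1-\mathsf d=2\mathsf c\frac{q-\nu}{1-q}$. For $\Hu$ we have $\theta=0$ and $(1+\mathsf d)\varpi=2\mathsf cab$, so \eqref{eq:lhs} equals \eqref{eq:rhs}. For $\Bu$ we have
\[
1-q\nu-\theta(1-q)=(1-\nu)a,\qquad\theta(q-\nu)+\nu(1-q)=-(1-\nu)b .
\]
The braces in \eqref{eq:lhs} thus equal $\frac2{1+q}(ah_n+\theta bh_{n+1})$. As $\frac{2}{1+q}\varpi=2\mathsf c(b+a\theta)$, the two sides agree again.
\end{proof}

The function $\mathsf GF$ does not decay in $r$, so we localize it. Fix a smooth odd nondecreasing function $\chi$ with $\chi=1$ on $[1,\infty)$. Put $\chi_L(r):=\chi(r/L)$ and $\phi(x):=\frac12(x\chi(x))''$. The function $\phi$ is supported in $[-1,1]$ and has integral one. For $f:\Z\to\R$, set $f^{(z)}:=f-\frac z{1-z}\nabla f$ and
\begin{align*}
G_f(n_1,n_2)&:=\frac\delta{1+q}\sum_{j=n_2}^{n_1-1}f^{(\rho)}(j)\,f^{(\nu\rho)}(n_1+n_2-1-j),\\
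\Phi_f&:=(\sgn-\chi_L)G_f-\mathsf d\one_0(f\otimes f),\qquad U_f(Z):=\ip{Z\otimes Z}{\Phi_f},\\
H_f&:=P^{\otimes2}(\chi_LG_f)-\chi_LP^{\otimes2}G_f .
\end{align*}

\begin{proposition}\label{prop:tanaka}
Let $|f|\le w$ and $L|\nabla f|\le\gamma w$ for some $\gamma\in[0,2]$. Then
\begin{equation}\label{eq:tanaka}
\Var\ip{Z'}f=\Ex U_f(Z')-U_{Pf}(Z)+\ip{Z\otimes Z}{H_f}+\ip\Gamma{\chi_LG_f}.
\end{equation}
The last two terms are controlled by
\begin{gather}
\Big|H_f(n_1,n_2)-\frac{2\delta\sigma^2}{(1+q)L}\phi\Big(\frac rL\Big)f(n_1)^2\Big|\le C\Big(\gamma+\frac\ell L\Big)\frac{\delta\sigma^2}Le^{-|r|/L}w(n_1)w(n_2),\label{eq:H}\\
|\ip\Gamma{\chi_LG_f}|\le C\kappa\,\frac{\delta\sigma^2}L\,Y^2 .\label{eq:tail}
\end{gather}
Moreover, for every function $g$ on $\Z$,
\begin{equation}\label{eq:U}
|U_g(Z)|\le C\delta L\,Y^2\,\sup_n\Big(\frac{|g(n)|+\ell|\nabla g(n)|}{w(n)}\Big)^2 .
\end{equation}
\end{proposition}

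\begin{proof}
We prove the bounds first. Throughout we use $|f^{(z)}-f|\le\ell|\nabla f|$ for $0\le z\le\rho$.

For \eqref{eq:U}, normalize the supremum to one. The first part of $\Phi_g$ vanishes for $|r|\ge L$, and is at most $C\delta Lw(n_1)w(n_2)$ in absolute value. For the second part, \eqref{eq:elem} and \eqref{eq:mono} give
\begin{equation}\label{eq:diag}
\mathsf d\sum_nw(n)^2Z_n^2\le4\kappa\rho Y^2\le\delta LY^2 .
\end{equation}

For \eqref{eq:H}, put $d:=A-B$, $N:=A+B$ and $G_{AB}:=G_f(n_1+A,n_2+B)$. Exchanging $A$ and $B$, we get
\begin{align*}
2H_f(n_1,n_2)={}&\Ex\big[(\chi_L(r+d)+\chi_L(r-d)-2\chi_L(r))\,G_{AB}\big]\\
&+\Ex\big[(\chi_L(r)-\chi_L(r-d))\,(G_{AB}-G_{BA})\big].
\end{align*}
Both integrands vanish unless $|r|\le L+|d|$. On that event, all sites involved lie in an interval of length $L+2N$ containing $n_1$ and $n_2$. With $w_{12}:=w(n_1)w(n_2)$, each summand defining $G_{AB}$ or $G_{BA}$ then equals $f(n_1)^2+O(\gamma e^{5N/L}w_{12})$, and $f(n_1)^2\le Ce^{2N/L}w_{12}$. Counted with sign, $G_{AB}$ has $r+d$ summands and $G_{AB}-G_{BA}$ has $2d$. By Taylor's formula for $\chi$, the sum of the two integrands on this event is
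\[
\frac{\delta d^2}{(1+q)L}\Big\{\Big(\frac rL\chi''\Big(\frac rL\Big)+2\chi'\Big(\frac rL\Big)\Big)f(n_1)^2+O\Big(\Big(\gamma+\frac{|d|}L\Big)e^{6N/L}w_{12}\Big)\Big\}.
\]
The main term vanishes off the event. In the error term, bound the indicator of the event by $e^{1+(N-|r|)/L}$, and use $|d|\le C\ell e^{N/(10\ell)}$. Since $7/L+1/(10\ell)\le1/(2\ell)$ and $\Ex d^2=2\sigma^2$, \eqref{eq:H} follows from \eqref{eq:AB}.

The left side of \eqref{eq:tail} is zero for $\Hu$. For $\Bu$, we have $0\le I_n-I_{n-1}\le Q_n$ and $I_n-\nu I_{n-1}=Q_n+(\theta-\nu)I_{n-1}$. Also $\lambda^2\varpi=\lambda\kappa p\frac{1-\vartheta}{1-\nu\rho}$, by \eqref{eq:elem}. Therefore
\[
\Gamma(n,n)\le2\kappa pZ_nZ_n^*,\qquad Z^*_n:=\frac{1-\vartheta}{1-\nu\rho}\Big(Z_n+(\vartheta-\nu\rho)\sum_{j\ge1}\vartheta^{j-1}Z_{n-j}\Big),
\]
and $\ip{Z^*}w\le CY$ by \eqref{eq:geom}. For $r\ge0$ we have $|\chi_L(r)G_f(n+r,n)|\le C\delta L^{-1}r^2e^{2r/L}w(n)^2$. So \eqref{eq:geom} and \eqref{eq:mono} bound the left side of \eqref{eq:tail} by $C\delta L^{-1}\kappa p(1-\vartheta)^{-3}\ell^{-1}Y^2$. This suffices, since $p(1-\vartheta)^{-3}\le2\sigma^2\ell$.

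It remains to prove \eqref{eq:tanaka}. We have $\Ex U_f(Z')=\ip{Z\otimes Z}{P^{\otimes2}\Phi_f}+\ip\Gamma{\Phi_f}$. Through \eqref{eq:cov}, every term of \eqref{eq:tanaka} is thus a quadratic form in $Z$. For any real sequence $Z$ we have $|\Gamma(n,n)|\le C'(\sum_{j\ge0}\rho^j|Z_{n-j}|)^2$, with $C'$ depending on the parameters. Together with the kernel bounds above, this makes all the forms continuous in the norm $\ip{|Z|}w$. We may therefore take $Z$ finitely supported.

Apply Lemma~\ref{lem:inter} to $F=\rho^{n_1+n_2}f\otimes f$, which is bounded on quadrants. We have $\lambda^2\mathsf PF=\rho^{n_1+n_2}Pf\otimes Pf$. Since $\mathsf c(1-\rho)(1-\nu\rho)/\rho=\delta/(1+q)$, we also have $\mathsf GF=\rho^{n_1+n_2}G_f$. Hence $G_{Pf}=P^{\otimes2}G_f$, and the lemma reads
\[
\ip\Gamma{T_f}=\ip{Z\otimes Z}{T_{Pf}-P^{\otimes2}T_f},\qquad T_f:=f\otimes f-\Phi_f-\chi_LG_f .
\]
Rearranging gives \eqref{eq:tanaka}.
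\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Condition on $\sF(s)$, and put $L:=R/\delta\ge20\ell$. Note that $1-q\le\kappa\le1/20$. For $s\le i\le t$, the function $w_i(n):=\delta\,\cP_{i,t}\omega(\delta(n-m_i))$ is an $L$-weight, and $Y_i:=\ip{Z(i)}{w_i}$ is a martingale. Let $Y_*:=\max_iY_i$. This variable is bounded, by $Z'\le\lambda Z$ and \eqref{eq:Pomega}.

Put $v_i:=\Var(Y_{i+1}|\sF(i))$ and $U_i:=U_{w_i}(Z(i))$. We have $w_{i+1}\le Cw_i$, because $\Ex A_i\le\ell$. Proposition~\ref{prop:tanaka} with $f=w=w_{i+1}$ therefore gives
\[
v_i\le\Ex(U_{i+1}|\sF(i))-U_i+CR^{-1}\Delta\tau_i\,Y_i^2,\qquad|U_i|\le CRY_i^2 .
\]
Summing, we get $\Ex(\sum_{j\le i<t}v_i|\sF(j))\le CR\Ex(Y_*^2|\sF(j))$. By \eqref{eq:garsia} and H\"older's inequality, $S:=\sum_iv_i$ satisfies $\|S\|_{k/2}\le CR\|Y_*\|_k^2$.

Now apply \eqref{eq:BR} and Lemma~\ref{lem:jump} to the martingale $\ip{\sZ_i}{\cP_{i,t}\psi}$. Since $\kappa\le R$,
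\[
\Ex\big|\ip{\sZ_t}\psi-\ip{\sZ_s}{\cP_{s,t}\psi}\big|^k\le C\Ex S^{k/2}+C\Ex\big[S(\kappa Y_*^2)^{k/2-1}\big]\le CR^{k/2}\|Y_*\|_k^k .
\]
Taking $\psi=\omega$ and using Doob's inequality gives $\|Y_*\|_k\le2Y_s+CR^{1/2}\|Y_*\|_k$. For $R_*$ small, this yields $\|Y_*\|_k\le4Y_s\le C\ip{\sZ_s}\omega$, and the proposition follows.
\end{proof}

\section{Moment Estimates: Proof of Proposition~\ref{prop:tight}}\label{sec:mom}

We now assume $\kappa\to0$ and \eqref{eq:det}, and take $\e$ small. Fix an even $k$, a time horizon $T$ for the clock, and $\gamma\in(0,1/4]$. Constants may depend on these, on $u$, and on the uniform bounds for the initial data. Define
\[
e_R(x):=R^{-1}e^{-|x|/R},\qquad h:=\delta\lceil\gamma\ell\rceil,\qquad\psi_x:=h^{-1}\one_{[x,x+h)},\qquad\bar Z(t,x):=\ip{\sZ_t}{\psi_x}.
\]
Thus $\bar Z$ is an average of $Z$ over $\lceil\gamma\ell\rceil$ consecutive sites. We have $\gamma\kappa\le h\le2\kappa$, so $\psi_x\le Ce_{20\kappa}(\cdot-x)$. We prove regularity for $\bar Z$, and then transfer it to $Z$ by monotonicity.

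\begin{lemma}\label{lem:hk}
Let $20\kappa\le R'\le R$ and $R^2/10\le\tau_t-\tau_s\le R^2$. Then
\begin{gather}
\cP_{s,t}e_{R'}\le Ce_R,\label{eq:hk1}\\
\delta\sum_{z\in\Xi(s)}|\cP_{s,t}(\psi_x-\psi_{x'})(z)|^2\le C(|x-x'|+\kappa)^2R^{-3}.\label{eq:hk2}
\end{gather}
\end{lemma}

\begin{proof}
For $R'\ge R/2$, \eqref{eq:hk1} follows from \eqref{eq:Pomega}. Otherwise, split $X_{s,t}=X'+X''$ into two independent sums, each of variance at least $R^2/40$. By \eqref{eq:mgf}, $\Ex|X_{i,i+1}|^3\le C\kappa\Delta\tau_i$. So the Berry--Esseen theorem shows that $X'$ and $X''$ give mass at most $CR'/R$ to any interval of length $R'$. In particular $\sup_z\Ex e_{2R'}(z+X')\le C/R$, and likewise for $X''$. Now
\[
e^{|x|/R}\,\cP_{s,t}e_{R'}(x)\le2\Ex\big[e_{2R'}(x+X'+X'')\big(e^{2|X'|/R}+e^{2|X''|/R}\big)\big]\le C/R,
\]
where we condition on $X'$ in the first term and on $X''$ in the second, and use \eqref{eq:mgf}.

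For \eqref{eq:hk2}, let $|\zeta|\le\pi/\delta$ and $y:=2\sin(\delta\zeta/2)$. The law of $A$ gives
\[
1-|\Ex e^{\mathrm i\delta\zeta A}|^2=\frac{\sigma^2y^2}{1+\vartheta(1-\vartheta)^{-2}y^2}\ge\frac{\sigma^2y^2}{1+\ell^2y^2}.
\]
Hence $|\Ex e^{\mathrm i\zeta X_{s,t}}|^2\le\exp(-R^2\min(\zeta^2,\kappa^{-2})/C)$. On $\Xi(t)$, the function $\psi_{x'}$ is a lattice translate of $\psi_x$ by at most $|x-x'|+\delta$. By Plancherel's identity, the frequencies $|\zeta|\le1/\kappa$ contribute at most $C(|x-x'|+\delta)^2R^{-3}$. The others contribute at most $Ch^{-1}e^{-R^2/(C\kappa^2)}\le C\kappa^2R^{-3}$.
\end{proof}

Let $s(t,R)$ be the first time $s\ge0$ with $\tau_t-\tau_s\le R^2$. Put
\[
R^*:=\min\{R_*,\tfrac1{2u}\},\qquad R(t):=\min\big\{R^*,\max\{\tau_t^{1/2},20\kappa\}\big\},\qquad W_t(x):=\ip{\sZ_0}{e_{R(t)}(\cdot-x)}.
\]
By \eqref{eq:det}, $W_t(x)\le CR(t)^{-1}e^{u|x|}$.

\begin{lemma}\label{lem:cascade}
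Let $\tau_t\le T$, $20\kappa\le R\le R(t)$, $s=s(t,R)$ and $|\psi|\le e_{20\kappa}(\cdot-x)$. Then $\cP_{s,t}|\psi|\le Ce_R(\cdot-x)$ and
\begin{equation}\label{eq:cascade}
\big\|\ip{\sZ_t}\psi-\ip{\sZ_s}{\cP_{s,t}\psi}\big\|_k\le CR^{1/2}\big\|\ip{\sZ_s}{e_R(\cdot-x)}\big\|_k .
\end{equation}
Furthermore,
\begin{equation}\label{eq:mom}
\|\ip{\sZ_t}{e_{20\kappa}(\cdot-x)}\|_k\le CW_t(x),\qquad\|Z(t,n)\|_k\le CW_t(\delta(n-m_t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $R_j:=2^{-j}R$ and $t_j:=s(t,R_j)$ for $0\le j\le j_*$, where $R_{j_*}\in[20\kappa,40\kappa)$. Put $R_{j_*+1}:=20\kappa$ and $t_{j_*+1}:=t$. For $i<j$ we have $\cP_{t_{i+1},t_j}e_{R_j}\le Ce_{R_i}$. This is trivial for $j=i+1$. Otherwise it follows from \eqref{eq:hk1}, since $\tau_{t_j}-\tau_{t_{i+1}}\ge\frac3{16}R_i^2-\kappa^2\ge R_i^2/10$. By \eqref{eq:Pomega}, also $\cP_{s,t_j}e_{R_j}\le Ce_R$.

Let $N_j:=\|\ip{\sZ_{t_j}}{e_{R_j}(\cdot-x)}\|_k$, and suppose $|\psi|\le e_{R_j}(\cdot-x)$. Applying Proposition~\ref{prop:local} on each interval $[t_i,t_{i+1}]$ gives
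\[
\big\|\ip{\sZ_{t_j}}\psi-\ip{\sZ_s}{\cP_{s,t_j}\psi}\big\|_k\le C\sum_{i<j}R_i^{1/2}N_i .
\]
In particular $N_j\le CN_0+C\sum_{i<j}R_i^{1/2}N_i$. Since $\sum_iR_i^{1/2}\le CR^{1/2}$, Gronwall's inequality gives $N_j\le CN_0$ for all $j$. The case $j=j_*+1$ now yields \eqref{eq:cascade}.

For \eqref{eq:mom}, take $R=R(t)$. If $R<R^*$, then $s=0$ and $N_0=W_t(x)$. Otherwise $N_0\le CW_t(x)$, by at most $1+2T/R^2$ applications of Proposition~\ref{prop:local} and \eqref{eq:Pomega} with $\psi=\omega=e_R(\cdot-x)$. This proves the first bound. The second follows from it and \eqref{eq:mono}.
\end{proof}

Fix a compact set $K$, contained in $(0,\infty)\times\R$ in case (a) and in $[0,\infty)\times\R$ in case (b). In both cases $W_t(x)$ is bounded for $(\tau_t,x)\in K$. In case (b) this uses the local boundedness of $Z_\e(0,\cdot)$. Constants may now depend on $K$.

\begin{lemma}\label{lem:holder}
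Let $D:=\bar Z-\Ex\bar Z$. For $(\tau_t,x),(\tau_{t'},x')\in K$,
\[
\|D(t,x)-D(t',x')\|_k\le C\big(|x-x'|+|\tau_t-\tau_{t'}|^{1/2}+\kappa\big)^{1/4}.
\]
If $K\subset(0,\infty)\times\R$, the same bound holds for $\bar Z$.
\end{lemma}

\begin{proof}
Let $t\le t'$, and let $R^2$ be the quantity in parentheses. By \eqref{eq:mom}, we may assume that $R$ is less than a small constant.

Suppose first that $R\le R(t)/8$, which is automatic if $K\subset(0,\infty)\times\R$. Put $s:=s(t,R)$. Then $s=s(t',R')$ for $R':=(\tau_{t'}-\tau_s)^{1/2}\in[R/2,2R]$. Since $R(t)/2\le R(s)\le R(t)$, \eqref{eq:mom} gives
\[
\|Z_\e(\tau_s,z)\|_k\le CW_t(x)e^{|z-x|/(8R)}\le Ce^{|z-x|/(8R)},\qquad z\in\Xi(s).
\]
By \eqref{eq:cascade}, we may replace $\bar Z(t,x)$ and $\bar Z(t',x')$ by $\ip{\sZ_s}{\cP_{s,t}\psi_x}$ and $\ip{\sZ_s}{\cP_{s,t'}\psi_{x'}}$, at a cost of $CR^{1/2}$. Their difference is the average of $\ip{\sZ_s}g$ over $x'':=x'-X_{t,t'}$, where $g:=\cP_{s,t}(\psi_x-\psi_{x''})$. We have $|g|\le Ce_R(\cdot-x)+Ce_R(\cdot-x'')$. So H\"older's inequality and \eqref{eq:hk2} give
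\begin{align*}
\|\ip{\sZ_s}g\|_k&\le C\Big(\delta\sum_zg(z)^2\Big)^{1/4}\Big(\delta\sum_z|g(z)|^{2/3}e^{|z-x|/(6R)}\Big)^{3/4}\\
&\le C\Big(\frac{|x-x''|+\kappa}R\Big)^{1/2}e^{|x-x''|/(8R)}.
\end{align*}
By \eqref{eq:mgf}, the average of the last expression is at most $CR^{1/2}$. This proves the bound for $\bar Z$, and hence for $D$.

If $R>R(t)/8$, then $R(t)\le R(t')\le9R<R^*$. Apply \eqref{eq:cascade} on the scales $R(t)$ and $R(t')$, for which $s=0$. It gives $\|D\|_k\le CR^{1/2}$ at both points.
\end{proof}

The number of updates per unit of time need not be bounded by a power of $1/\kappa$, so we also need a maximal inequality. Call the nonempty sets $\{i:j\kappa^3\le\tau_i<(j+1)\kappa^3\}$ \emph{cells}.

\begin{lemma}\label{lem:cell}
Let $t$ be the last element of a cell. For $i$ in this cell there are deterministic numbers $x_i\in[-\delta,\delta]$ such that, for all $x$,
\[
\big\|\max_i|\bar Z(i,x-x_i)-\bar Z(t,x)|\big\|_k\le C\kappa^{1/2}W_t(x).
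\]
\end{lemma}

\begin{proof}
Put $\omega:=e_{20\kappa}(\cdot-x)$. By \eqref{eq:Pomega}, $\ip{\sZ_i}\omega$ is at most a constant times the martingale $\ip{\sZ_i}{\cP_{i,t}\omega}$. So Doob's inequality and \eqref{eq:mom} give $\|\max_i\ip{\sZ_i}\omega\|_k\le CW_t(x)$. By Proposition~\ref{prop:local} and Doob's inequality, the martingale $M_i:=\ip{\sZ_i}{\cP_{i,t}\psi_x}$ satisfies $\|\max_i|M_i-\bar Z(t,x)|\|_k\le C\kappa^{1/2}W_t(x)$.

Now $M_i$ is the average of $\bar Z(i,x-X)$ over $X=X_{i,t}$, which takes values in a translate of $\delta\Z$. Let $x_i$ be a point of this lattice nearest to $0$, so that $|X-x_i|\le2|X|$. The blocks starting at $x-X$ and $x-x_i$ differ by at most $4|X|/\delta$ sites. By \eqref{eq:mono}, $Z(i,\cdot)\le Ce^{|X|/(20\kappa)}\ip{\sZ_i}\omega$ at each of these sites. Since $\Var X\le\kappa^3$,
\[
|M_i-\bar Z(i,x-x_i)|\le Ch^{-1}\Ex\big[|X|e^{|X|/(20\kappa)}\big]\ip{\sZ_i}\omega\le C\kappa^{1/2}\ip{\sZ_i}\omega.\qedhere
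\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Take $k=20$. Let $\mathcal N$ be the set of pairs $(t,x)$ such that $t$ is last in its cell, $x\in h\Z$, and $(\tau_t,x)$ lies in a fixed small enlargement of $K$. Then $|\mathcal N|\le C\kappa^{-4}$.

Use Lemma~\ref{lem:holder} and dyadic chaining in the parabolic metric down to the scale $\kappa$, with a union bound over $\mathcal N$ for the last link. The largest increment of $D$ between points of $\mathcal N$ at distance at most $\zeta$ then has $L^k$ norm at most $C(\zeta+\kappa)^{1/20}$. Lemma~\ref{lem:holder} also controls the increments of $\Ex\bar Z$ away from time zero. Near time zero, $\Ex\bar Z(t,x)$ is an average of the values of $Z_\e(0,\cdot)$, with weights at most $C\delta e_{R(t)}(\cdot-x)$. So in case (b) it tends to $\lim_\e Z_\e(0,x)$, locally uniformly, as $(\e,\tau_t)\to0$. We conclude that, for each fixed $\gamma$, the field $\bar Z$ on $\mathcal N$ is bounded and asymptotically equicontinuous in probability.

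Consider any lattice point $(i,n)$ in or adjacent to $K$, and put $N:=\lceil\gamma\ell\rceil$. The blocks starting at $x-x_i$, $x\in h\Z$, partition the sites into runs of length $N$. One run lies in $[n-2N+2,n]$, and one lies in $[n,n+2N-2]$. Also $\rho^{2N-2}\ge1-2\gamma$. By \eqref{eq:mono} and Lemma~\ref{lem:cell}, there are $p_-,p_+\in\mathcal N$ within parabolic distance $C\kappa$ of our point such that
\[
(1-2\gamma)\big(\bar Z(p_-)-\mathcal E\big)\le Z(i,n)\le(1-2\gamma)^{-1}\big(\bar Z(p_+)+\mathcal E\big).
\]
Here $\mathcal E$ is the largest error in Lemma~\ref{lem:cell} over $\mathcal N$, so $\|\mathcal E\|_k\le C\kappa^{1/2-4/k}\to0$.

The choice $\gamma=1/4$ shows that $Z_\e$ is locally bounded in probability. This in turn bounds $\bar Z$, uniformly in $\gamma$. Letting $\e\to0$, then $\zeta\to0$, then $\gamma\to0$ shows that $Z_\e$ is asymptotically equicontinuous on $K$. Tightness follows.
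\end{proof}

\section{The Martingale Problem: Proof of Proposition~\ref{prop:limit}}\label{sec:mg}

We use the following characterization \cite[Proposition 4.11]{BG}. Let $\cZ$ be a continuous field on $[\tau',\infty)\times\R$ such that $\Ex\cZ(\tau,x)^2$ grows at most exponentially in $x$, locally uniformly in $\tau$. Suppose that for each $\psi\in C_c^\infty(\R)$ both
\begin{equation}\label{eq:mp}
N(\tau):=\ip{\cZ(\tau)-\cZ(\tau')}\psi-\frac12\int_{\tau'}^\tau\ip{\cZ(s)}{\psi''}\,ds
\quad\text{and}\quad N(\tau)^2-\int_{\tau'}^\tau\ip{\cZ(s)^2}{\psi^2}\,ds
\end{equation}
are martingales. Then $\cZ$ has the law of the solution of \eqref{eq:SHE} started from $\cZ(\tau',\cdot)$.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $Z_\e\Rightarrow\cZ$ along a subsequence. Fix $0<\tau'<\tau$ and $\psi\in C_c^\infty(\R)$. Let $s$ and $t$ be the first times at which the clock reaches $\tau'$ and $\tau$. By \eqref{eq:mom}, for every $k$,
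\begin{equation}\label{eq:mom2}
\|Z(i,n)\|_k\le Ce^{u\delta|n-m_i|},\qquad s\le i\le t .
\end{equation}
This gives the growth condition for $\cZ$, and the uniform integrability needed below.

By Taylor's formula and \eqref{eq:mgf},
\begin{equation}\label{eq:taylor}
\big|\cP_{i,i+1}\psi-\psi-\tfrac12\Delta\tau_i\psi''\big|(x)\le C\kappa\,\Delta\tau_i\,e^{-2u|x|},
\end{equation}
and the same holds for $\psi'$. So the sum of martingale differences
\[
N_\e:=\sum_{s\le i<t}\big(\ip{\sZ_{i+1}}\psi-\ip{\sZ_i}{\cP_{i,i+1}\psi}\big)
\]
converges to $N(\tau)$, jointly with $Z_\e$.

To find its quadratic variation, put $L:=\ell\kappa^{-1/2}$, so that $\delta L=\kappa^{1/2}$, and let
\[
f_i(n):=\delta\psi(\delta(n-m_i)),\qquad w_i(n):=C\delta e^{-2u\delta|n-m_i|}.
\]
Proposition~\ref{prop:tanaka} applies to $f_{i+1}$ and $w_{i+1}$ with $\gamma=\kappa^{1/2}$. We estimate its terms in $L^1(\Pro)$, using \eqref{eq:mom2}.

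By \eqref{eq:U}, $U_i:=U_{f_i}(Z(i))$ is $O(\kappa^{1/2})$. By \eqref{eq:taylor}, the function $g:=Pf_{i+1}-f_i$ satisfies $|g|+\ell|\nabla g|\le C\Delta\tau_iw_i$. Since $U_f$ is quadratic in $f$, polarizing \eqref{eq:U} shows that $U_{Pf_{i+1}}(Z(i))-U_i=O(\kappa^{1/2}\Delta\tau_i)$. The term \eqref{eq:tail} has the same order. So does the contribution of the error in \eqref{eq:H}, which is at most $C\kappa^{1/2}\delta\sigma^2\sum_nw_{i+1}(n)^2\Ex Z(i,n)^2$. Therefore
\[
\Var\big(\ip{\sZ_{i+1}}\psi\bigm|\sF(i)\big)=\Ex(U_{i+1}|\sF(i))-U_i+\Delta\tau_i\,\Theta_i+O(\kappa^{1/2}\Delta\tau_i),
\]
where
\[
\Theta_i:=\frac{2\delta}{1+q}\sum_n\psi(\delta(n-m_{i+1}))^2Z(i,n)\,\frac1L\sum_r\phi\Big(\frac rL\Big)Z(i,n-r).
\]
Summing over $i$, we find that $\Ex(N_\e^2-\sum_i\Delta\tau_i\Theta_i\,|\,\sF(s))\to0$ in $L^1$. We have $q\to1$, $L\to\infty$, $\delta L\to0$ and $\delta(m_{i+1}-m_i)\le\kappa$. Hence $\sum_i\Delta\tau_i\Theta_i$ converges to $\int_{\tau'}^\tau\ip{\cZ^2}{\psi^2}$, jointly with $Z_\e$. Now test against bounded continuous functionals of the field up to time $\tau'$. As $\tau'<\tau$ were arbitrary, both processes in \eqref{eq:mp} are martingales.

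Thus, for every $\tau'>0$, the field $\cZ(\tau'+\cdot,\cdot)$ has the law of $\int\cG(\cdot,\cdot;z)\cZ(\tau',z)\,dz$, with $\cG$ independent of $\cZ(\tau',\cdot)$. It remains to let $\tau'\to0$. Apply Proposition~\ref{prop:local} on $[0,s]$, with $R=\tau_s^{1/2}$ and $\omega=Ce^{-u|\cdot|}$. Together with \eqref{eq:taylor}, \eqref{eq:Pomega} and \eqref{eq:det}, it gives, for small $\tau'$,
\[
\|\ip{\cZ(\tau')}\psi-\ip\Zic\psi\|_2\le C(\tau')^{1/4},\qquad\Ex\ip{\cZ(\tau')}{e^{-u|\cdot|}}\le C .
\]
For fixed $(\tau,x)$, the map $z\mapsto e^{u|z|}\cG(\tau,x;z)$ is continuous into $L^2(\Pro)$ and vanishes at infinity. It is therefore a uniform limit of finite sums of test functions with coefficients in $L^2(\Pro)$. It follows that $\int\cG(\tau,x;z)\cZ(\tau',z)\,dz\to\int\cG(\tau,x;z)\Zic(dz)$ in probability. This identifies the finite-dimensional distributions of $\cZ$.
\end{proof}

\section{Sharpness: Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

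\begin{proof}[Proof of (a)]
We show more generally that, for any space unit $\tilde\delta$ and any clock, convergence of the rescaled transform $\widetilde Z_\e$ to $\cZ$ forces $\tilde\kappa:=\tilde\delta\ell\to0$. For $\tilde\delta=\delta$ this is the claim.

Condition on a nonzero $\Zic$. By the mild form of \eqref{eq:SHE}, It\^o's isometry and Burkholder's inequality, an increment of $\cZ(1,\cdot)$ over a subinterval of $[0,1]$ of small length $h$ has second moment at least $h/C$ and fourth moment at most $Ch^2$. The sums of squared increments along uniform partitions therefore do not tend to zero in probability. So, with positive probability, $\cZ(1,\cdot)$ has infinite variation on $[0,1]$.

Suppose that $\tilde\kappa$ is bounded below along a subsequence. If $\tilde\delta$ is also bounded below, then $\widetilde Z_\e(1,\cdot)$ has boundedly many linear pieces on $[0,1]$. Otherwise $\rho\to1$ along a further subsequence, and \eqref{eq:mono} gives $\partial_x\widetilde Z_\e\ge-(\rho\tilde\kappa)^{-1}\widetilde Z_\e$. In both cases the limit has finite variation almost surely, a contradiction.
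\end{proof}

\begin{proof}[Proof of (b)]
Write $\cZ=\cG(\cdot,\cdot;0)$, and realize the convergence almost surely. By the previous proof, $\tilde\kappa\to0$.

We also have $q\to1$. Indeed, near time $1$, the ratios $q^{g_n}/\rho=Z(t,n-1)/Z(t,n)$ tend to $1$ uniformly over the sites in $[0,1]$. If $q$ stayed away from $1$, these gaps would eventually all be equal, and $\log\cZ(1,\cdot)$ would be linear on $[0,1]$. Thus Section~\ref{sec:tanaka} applies, and \eqref{eq:mgf} holds with $\tilde\delta,\tilde\kappa$ in place of $\delta,\kappa$.

Next we identify the clock. Let $\widetilde\sZ_t$ be the measure defined using $\tilde\delta$. Its total mass $M_t$ is a martingale with $M_0=1$. Since also $\Ex\int\cZ(\tau,x)\,dx=1$, Scheff\'e's lemma gives
\begin{equation}\label{eq:scheffe}
\Ex\int|\widetilde Z_\e(\tilde\tau_t,x)-\cZ(\tau,x)|\,dx\longrightarrow0\qquad\text{whenever }\tilde\tau_t\to\tau>0 .
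\end{equation}
Taking means, we see that $\tilde\delta\sum_{i<t}(A_i-\Ex A_i)$ converges to the normal law of variance $\tau$. By the Berry--Esseen theorem its variance tends to $\tau$. We may therefore assume that $\tilde\tau_t=\tilde\delta^2\sum_{i<t}\Var A_i$.

Suppose now that $\kappa$ is bounded below along a subsequence. Let $t_*$ be the first time at which $M_t>2$ or $\tilde\tau_t\ge1$. Since $\lambda\le2/\rho$ for every update, $M_{t_*}\le4/\rho$. Lemma~\ref{lem:jump} gives
\[
\Ex M_{t_*}^4\le C+C\Ex\sum_{i<t_*}(M_{i+1}-M_i)^4\le C+C\kappa^2\Ex M_{t_*}^2 .
\]
As $\Ex M_{t_*}=1$, H\"older's inequality gives $(\Ex M_{t_*}^2)^3\le\Ex M_{t_*}^4$. Hence
\begin{equation}\label{eq:M2}
\Ex M_{t_*}^2\le\min\{4/\rho,\,C\kappa\}.
\end{equation}

Fix $R>0$, and apply Proposition~\ref{prop:tanaka} with $f=w\equiv\tilde\delta$, $\gamma=0$ and $L=R/\tilde\delta$. Here $G_f=\delta\tilde\delta^2r/(1+q)$. So the last term of \eqref{eq:tanaka} is nonnegative, and by \eqref{eq:diag},
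\[
-4\kappa\rho M_i^2\le U_f(Z(i))\le(\kappa/\tilde\kappa)RM_i^2 .
\]
Sum \eqref{eq:tanaka} over $i<t_*$ and use \eqref{eq:M2}:
\[
\Ex\sum_{i<t_*}\ip{Z(i)\otimes Z(i)}{H_f}\le(1+4\kappa\rho)\Ex M_{t_*}^2+\frac{\kappa}{\tilde\kappa}R\le\frac{\kappa}{\tilde\kappa}\,(C\tilde\kappa+R).
\]
For a measure $\mathsf m$, put $\mathcal I_R(\mathsf m):=R^{-1}\iint\phi((x-x')/R)\,\mathsf m(dx)\,\mathsf m(dx')$. Insert \eqref{eq:H} and divide by $\kappa/\tilde\kappa=\delta/\tilde\delta$ to obtain
\begin{equation}\label{eq:contra}
\limsup_{\e\to0}\ \Ex\sum_{i<t_*}(\tilde\tau_{i+1}-\tilde\tau_i)\,\mathcal I_R(\widetilde\sZ_i)\le R .
\end{equation}

For $i<t_*$ we have $|\mathcal I_R(\widetilde\sZ_i)|\le C/R$. By \eqref{eq:scheffe} and dominated convergence, the sum in \eqref{eq:contra} may be replaced by $\int_0^{1\wedge\tilde\tau_{t_*}}\mathcal I_R(\cZ(\tau))\,d\tau$. The variable $\mathcal Y:=\int_0^1\!\int\cZ^2\,dx\,d\tau$ is positive and integrable. So, as $R\to0$, $\mathcal I_R(\cZ(\tau))\to\int\cZ(\tau,x)^2dx$ in $L^1(d\tau\times\Pro)$. By Doob's inequality, the event $\{\tilde\tau_{t_*}\ge1\}$ has probability at least $1/2$. Letting $R\to0$ in \eqref{eq:contra} thus gives
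\[
\inf\big\{\Ex[\mathcal Y\one_E]:\Pro(E)\ge\tfrac12\big\}\le0 ,
\]
which contradicts $\mathcal Y>0$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $J=1$, $\nu=0$, $\rho=1/2$, $c=1$ and $q=2^{-1/N}$ with $N\to\infty$. Then $\kappa=2\delta=2(1-q)\to0$. Choose $n_0\ge N^2$ so large that $\Omega(\delta n)\ge n$ for all $n\ge n_0$. Let $y_0=0$, and let $g_n=N$ for $n>-n_0$ and $g_n=0$ for $n\le-n_0$. Then $Z(0,n)=2^{\max\{0,-n-n_0\}}$, which has the required properties.

The particles with $n\le-n_0$ never move, so $Z(t,n)\ge\lambda^t2^{-n-n_0}$ for all $t$ and $n$. Keep $N$ and $n_0$ fixed and let $\alpha\to\infty$. Then $\lambda\to1/q>1$ and $p=1-\lambda a\to0$, so $\sigma^2\to0$. The times $t$ with $\tau_t\in[\frac12,2]$ therefore tend to infinity. At these times $m_t\le4\delta^{-2}$, because $\Ex A\le2\sigma^2$. Hence $Z_\e(1,0)\ge N$ once $\alpha$ is large enough.
\end{proof}

\end{document}
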